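\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\tr}{{\rm tr}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\gG}{{\mathfrak g}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gl}{{\mathfrak l}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gk}{{\mathfrak k}}
\newcommand{\gz}{{\mathfrak z}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\DeclareMathOperator*{\res}{Res}

\newtheorem{lemma}{Lemma}
\newtheorem{predl}{Proposition}
\newtheorem{theor}{Theorem}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}

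\begin{document}

\begin{center}
{\Large{\bf Field elliptic spin Calogero-Moser model on arbitrary orbits:}}

\vspace{3mm}

{\Large{\bf Hamiltonians, Lax pairs and equations of motion}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
We construct Lax pairs and Hamiltonians for the 1+1 field elliptic spin Calogero-Moser model with any simple
Lie algebra, any number of marked points and any nonzero coadjoint orbits, including nilpotent ones.
In each case there are infinitely many local Hamiltonians in involution. Their flows are independent and satisfy
the Zakharov-Shabat equation. For non-nilpotent orbits the second order flows are given in closed form.
For semisimple orbits we prove that the hierarchy contains all local Zakharov-Shabat flows.
The previously known Lax pair was restricted to matrices with $\mS^2=c_0\mS$ and had no known Hamiltonian.
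We recover it for ${\rm rank}(\mS)=1$. For higher rank we show that its equations of motion do not preserve
the condition $\mS^2=c_0\mS$, and we find the term that has to be changed.
\end{abstract}

\section{Introduction}

The elliptic spin Calogero-Moser model \cite{GH,BAB} describes $N$ particles with canonical variables $p_i,q_i$
coupled to a matrix $\mS$ on a coadjoint orbit of ${\rm GL}_N$. With $q_{ij}=q_i-q_j$, its Hamiltonian and Lax
matrix are\footnote{The elliptic functions are defined in the Appendix.}
\begin{equation}\label{i1}
H^{\rm spin}=\frac12\sum_{i}p_i^2-\frac12\sum_{i\neq j}\mS_{ij}\mS_{ji}\wp(q_{ij})\,,
\end{equation}
\begin{equation}\label{i2}
U_{ij}(z)=\delta_{ij}\big(p_i+\mS_{ii}E_1(z)\big)+(1-\delta_{ij})\mS_{ij}\phi(z,q_{ij})\,.
\end{equation}
The Lax equation holds on the constraints $\mS_{ii}=c$. If $\mS$ has rank one, the reduction by diagonal matrices
removes the spin and leaves the usual Calogero-Moser model with the Lax matrix of \cite{Kr80}.

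In the field version all variables are functions of a coordinate $x$ on a circle. Levin, Olshanetsky and Zotov
\cite{LOZ} showed that the Lax matrix keeps the form (\ref{i2}), while the constraints become
\begin{equation}\label{i3}
\mS_{ii}-k\p_xq_i=c\,,\qquad i=1,...,N\,,
\end{equation}
with a constant $k\neq0$. A dynamics is then given by a matrix $V(z)$ such that the Zakharov-Shabat equation
\begin{equation}\label{i4}
\p_tU(z)-k\p_xV(z)+[U(z),V(z)]=0
\end{equation}
holds on the constraints. The two-particle field model appeared in \cite{Kr02,LOZ}, and the spinless $N$-particle
model is due to Akhmetshin, Krichever and Volvovski \cite{AKV}. The latter is gauge equivalent to a Landau-Lifshitz
model \cite{AtZ}. For generic matrix Lax operators, hierarchies and conservation laws come from formal diagonalization
at the poles. This was done by Krichever \cite{Kr02} on any curve in terms of Tyurin parameters, and in
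\cite{LOZ,LOZ22} for affine Higgs bundles. Krichever also related the $2\times2$ Jordan cell to the Krichever-Novikov
equation. The Maillet $r$-matrix structure of (\ref{i2}) was found in \cite{Z24}. Recently Yanagida \cite{Y} derived
it from four-dimensional Chern-Simons theory for any simple Lie algebra and several marked points.

To our knowledge, the most general explicit $V$-matrix for (\ref{i2}) is the one proposed by Zotov \cite{Z}.
It requires
\begin{equation}\label{i5}
\mS^2=c_0\mS\,,
\end{equation}
it gives a single flow, and the Hamiltonian of this flow was left unknown.

{\bf The aim of this paper} is to remove the restriction (\ref{i5}) and to construct the whole Hamiltonian hierarchy.
We allow any simple Lie algebra and any number of marked points. The results are as follows.
\begin{enumerate}
\item For all nonzero orbits there are infinitely many local Hamiltonians in involution. Their flows are linearly
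independent modulo gauge transformations, and each of them satisfies (\ref{i4}) (Theorems \ref{th1} and \ref{th2}).
The densities are polynomial in derivatives for non-nilpotent orbits. For nilpotent orbits they are algebraic
functions, defined for generic fields.

\item For non-nilpotent orbits the second order flows are found explicitly (Theorem \ref{th3}). For example, let
$\mS=\sum_\lambda\lambda\Pi_\lambda$ be any diagonalizable matrix with spectral projectors $\Pi_\lambda$, and
let $U(z)=\mS/z+U_0+zU_1+...$ be the expansion of (\ref{i2}). Then one of these flows has
\begin{equation}\label{i6}
\mH=\oint dx\Big(\frac12\tr B^2+\tr(\mS U_1)\Big)\,,\qquad
B=\sum_{\lambda\neq\lambda'}\Pi_\lambda\Big(U_0+\frac{k\mS_x}{\lambda-\lambda'}\Big)\Pi_{\lambda'}\,,
\end{equation}
and $V(z)=\mS/z^2+B/z+O(1)$.

\item For semisimple orbits every local Zakharov-Shabat flow that preserves the orbits belongs to the hierarchy, up to a gauge
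transformation (Theorem \ref{th4}).

\item In the case (\ref{i5}) with ${\rm rank}(\mS)=1$ the flow (\ref{i6}) is that of \cite{Z} and \cite{AKV}.
For ${\rm rank}(\mS)\geq2$ the equations of \cite{Z} do not preserve (\ref{i5}). To obtain a consistent Hamiltonian
system one has to replace a scalar coefficient in their $V$-matrix by a matrix (Proposition \ref{pr3}).
\end{enumerate}
On $x$-independent fields (\ref{i6}) reduces to the sum of (\ref{i1}) and another integral of the finite-dimensional
model. Proposition \ref{pr3} shows that, in general, no second order flow avoids such an extra term.
Integrability is understood here as the existence of an infinite commuting hierarchy. We do not study completeness of
the integrals.

Several tools are classical. They are the construction of $V$ from the $r$-matrix \cite{FT}, the dressing of Drinfeld and Sokolov
\cite{DS}, the formal reduction of differential equations by cyclic vectors and shearing \cite{Wasow,PS}, and Tu's trace identity
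\cite{Tu}. We prove the versions that we need, except for the cyclic vector theorem.

{\bf Plan of the paper.} Section 2 describes the phase space. In Section 3 a $V$-matrix is assigned to each formal
solution of the stationary equation. In Section 4 we find local solutions for all orbits and obtain the hierarchy.
Section 5 contains the second order flows and the uniqueness theorem. The case (\ref{i5}) and the spinless model are treated
in Section 6.

\section{Phase space and $U$-matrix}

\paragraph{Unreduced phase space.} Let $\gG$ be a simple complex Lie algebra with adjoint group $G$, invariant
form $\la\,,\ra$ and Cartan subalgebra $\gh$. The root decomposition of $Y\in\gG$ is written as
$Y=Y_\gh+\sum_\al Y_\al$. Fix points $z_1,...,z_n$, distinct modulo the lattice $\Gamma=\mZ+\tau\mZ$, and nonzero orbits
$\mO_1,...,\mO_n\subset\gG$. The fields are $p(x),q(x)\in\gh$ and $S^b(x)\in\mO_b$, with $\al(q)\notin\Gamma$ for all
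roots $\al$. They carry the canonical and the Poisson-Lie brackets. That is, a functional with variation
\begin{equation}\label{p1}
\delta\mH=\oint dx\Big(\la\mH_p,\delta p\ra+\la\mH_q,\delta q\ra+\sum_b\la G^b,\delta S^b\ra\Big)
\end{equation}
generates the flow $\dot q=\mH_p$, $\dot p=-\mH_q$, $\dot S^b=[S^b,G^b]$.

Define two linear operators on $\gG$:
\begin{equation}\label{p2}
\Phi(z)Y=E_1(z)Y_\gh+\sum_\al\phi(z,\al(q))Y_\al\,,\qquad \Psi(z)Y=\sum_\al f(z,\al(q))Y_\al\,.
\end{equation}
The first one is Felder's classical dynamical $r$-matrix \cite{Felder}. It has a simple pole at $z=0$ with residue $1$ and
satisfies $\la\Phi(z)Y,Z\ra=-\la Y,\Phi(-z)Z\ra$. The second one is regular at $z=0$.
The $U$-matrix and its variation are
\begin{equation}\label{p3}
U(z)=p+\sum_{b=1}^n\Phi(z-z_b)S^b\,,\qquad
\delta U(z)=\delta p+\sum_{b=1}^n\Big(\Phi(z-z_b)\delta S^b+[\delta q,\Psi(z-z_b)S^b]\Big)\,.
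\end{equation}
Put $\nabla=k\p_x-\ad_{U(z)}$, so that (\ref{i4}) reads $\dot U=\nabla V$. The operator $\nabla$ is a derivation of the Lie
bracket, and $k\p_x\la Y,Z\ra=\la\nabla Y,Z\ra+\la Y,\nabla Z\ra$.

\paragraph{Constraints.} The reduced phase space is the quotient of the surface
\begin{equation}\label{p4}
\mu\equiv\sum_bS^b_\gh-kq_x=0
\end{equation}
by the gauge flows, which are generated by $\mu$:
\begin{equation}\label{p5}
\dot q=0\,,\quad \dot p=k\ve_x\,,\quad \dot S^b=[\ve,S^b]\,,\qquad\hbox{that is,}\quad \dot U=\nabla\ve\,,\quad\ve(x)\in\gh\,.
\end{equation}
We say ``on shell'' when (\ref{p4}) is imposed. The model (\ref{i2})-(\ref{i3}) corresponds to $\gG={\rm sl}_N$,
$\la Y,Z\ra=\tr(YZ)$, $n=1$, $z_1=0$ and $\mS=S+c1_N$. The scalar parts of $p$, $q$ and $\mS$ drop out of all commutators.

\paragraph{Local functions.} On shell $q_x$ is expressed through the spins. The independent variables are then $q$
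together with $p$, $S^b$ and all their $x$-derivatives. Consider the field of meromorphic functions of finitely many of these variables,
and let $K$ be its algebraic closure. The derivative $\p_x$ and the partial derivatives extend uniquely to $K$. Elements of $K$ are called
{\em local functions}. Each of them is a finitely valued analytic function outside a hypersurface.
As usual, statements about integrals of local functions are statements about densities modulo total $x$-derivatives.
They hold for the actual integrals on all fields along which the functions involved are regular and periodic.

We will use three simple facts.
\begin{itemize}
\item[(F1)] If the highest derivative of $p,S^b$ entering $u\in K$ has order $r\geq0$, then $\p_xu$ depends on a derivative of order $r+1$.
\item[(F2)] If $0\neq\xi\in\gG$, then $\la\xi,S^b\ra$ is not constant on $\mO_b$. Indeed, the tangent spaces to $\mO_b$
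span a nonzero $G$-invariant subspace, which must be $\gG$.
\item[(F3)] If $\p_xu=0$, then $u\in\mC$. Indeed, $u=u(q)$ by (F1). Then $k\p_xu=\sum_b\la\p_qu,S^b\ra$, and (F2) applies.
\end{itemize}

\section{Ansatz for $V$-matrix}

Choose a marked point $z_a$. Let $\mR(w)$ be a formal Laurent series in $w-z_a$, with $x$-dependent coefficients in $\gG$, that solves the
stationary equation
\begin{equation}\label{v1}
k\p_x\mR(w)=[U(w),\mR(w)]\,.
\end{equation}
With all residues taken at $w=z_a$, we assign to $\mR$ the matrix
\begin{equation}\label{v2}
V(z)=\res_w\Phi(z-w)\mR(w)
\end{equation}
and the flow
\begin{equation}\label{v3}
\begin{array}{c}
\displaystyle{\dot q=\res_w\mR_\gh(w)\,,\qquad \dot p=-\sum_b\res_w[\Psi(w-z_b)S^b,\mR(w)]_\gh\,,}\\[4mm]
\displaystyle{\dot S^b=[S^b,G^b]\,,\qquad G^b=-\res_w\Phi(z_b-w)\mR(w)\,.}
\end{array}
\end{equation}
Each residue involves finitely many coefficients of $\mR$. The flow is tangent to the orbits by construction.
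By (\ref{a3}), $U$ and $V$ are $1$-periodic in $z$, and with $\sigma=\exp(-2\pi\imath\,\ad_q)$ we have
\begin{equation}\label{v4}
U(z+\tau)=\sigma U(z)-2\pi\imath\sum_bS^b_\gh\,,\qquad V(z+\tau)=\sigma V(z)-2\pi\imath\,\dot q\,.
\end{equation}

\begin{theor}\label{th1}
The flow (\ref{v3}) preserves $\mu$ and satisfies the Zakharov-Shabat equation with an unwanted term that vanishes on shell:
\begin{equation}\label{v5}
\dot U(z)-k\p_xV(z)+[U(z),V(z)]=[\mu,W(z)]\,,\qquad W(z)=\res_w\Psi(z-w)\mR(w)\,.
\end{equation}
If a functional $\mH$ has the variation
\begin{equation}\label{v6}
\delta\mH=\oint dx\,\res_w\la\mR(w),\delta U(w)\ra\,,
\end{equation}
then (\ref{v3}) is its Hamiltonian flow. If (\ref{v6}) is known only for variations tangent to (\ref{p4}), the same is true on the
reduced phase space.
\end{theor}
\begin{proof}
Substituting (\ref{p3}) into (\ref{v6}) gives (\ref{p1}) with $\mH_p=\dot q$, $\mH_q=-\dot p$ and $G^b$ from (\ref{v3}).
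Thus (\ref{v6}) is the contraction of the symplectic form with the vector field (\ref{v3}). This gives the statements about $\mH$,
once we know that $\dot\mu=0$.

Put $X_{b\al}(w)=[S^b_\al,\mR_{-\al}(w)]\in\gh$. From (\ref{v3}) and (\ref{v1}),
\begin{equation}\label{v7}
\dot S^b_\gh=\sum_\al\res_w\phi(w-z_b,\al(q))X_{b\al}(w)\,,\qquad
k\p_x\mR_\gh(w)=\sum_{b,\al}\phi(w-z_b,\al(q))X_{b\al}(w)\,.
\end{equation}
Hence $\sum_b\dot S^b_\gh=k\p_x\dot q$, that is, $\dot\mu=0$. It remains to prove that $D(z)=\dot U-\nabla V-[\mu,W]$ is zero.

{\em Cartan part.} We have $D_\gh=\dot p+\sum_bE_1(z-z_b)\dot S^b_\gh-k\p_xV_\gh+[U,V]_\gh$. By (\ref{v3}) and (\ref{v7}) this is the sum
over $b,\al$ of the residues of $X_{b\al}(w)$ multiplied by
\[
-f(w',u)+E_1(z')\phi(w',u)-E_1(z'-w')\phi(w',u)+\phi(z',u)\phi(z'-w',-u)\,,
\]
where $z'=z-z_b$, $w'=w-z_b$ and $u=\al(q)$. This factor vanishes by (\ref{a5}).

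{\em Poles.} At every marked point $W$ is regular, and $\dot U$ has a simple pole with residue $\dot S^b$.
For $b\neq a$ the matrix $V$ is regular at $z_b$ and $V(z_b)=-G^b$. So $\nabla V$ has a simple pole there with
residue $[S^b,G^b]=\dot S^b$. At $z_a$ write $\Phi(z)=1/z+\tilde\Phi(z)$ with $\tilde\Phi$ regular at zero. The term $1/z$
contributes to (\ref{v2}) exactly the principal part of $\mR(z)$. Therefore $V-\mR$ is a power series in $z-z_a$, with constant term
\[
-\res_w\frac{\mR(w)}{w-z_a}+\res_w\tilde\Phi(z_a-w)\mR(w)=-G^a\,.
\]
Since $\nabla V=\nabla(V-\mR)$, this expression has a simple pole with residue $\dot S^a$. Thus $D$ is regular at all marked points.

{\em Quasi-periodicity.} From (\ref{v4}) and (\ref{a3}) we get
\[
(\dot U-\nabla V)(z+\tau)=\sigma\big(\dot U-\nabla V-2\pi\imath[\mu,V]\big)(z)-2\pi\imath\,\dot\mu\,,
\]
\[
[\mu,W(z+\tau)]=\sigma[\mu,W(z)-2\pi\imath V(z)]\,.
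\]
So $D_\al$ is entire, $1$-periodic, and is multiplied by $e^{-2\pi\imath\al(q)}$ under $z\to z+\tau$.
Since $\al(q)\notin\Gamma$, all its Fourier coefficients vanish.
\end{proof}

\section{Specifying the ansatz: the local hierarchy}

We now look for solutions of (\ref{v1}) with local coefficients. Move the chosen marked point to $z=0$, denote its spin by $S$,
and expand
\begin{equation}\label{h1}
U(z)=\frac Sz+U_0+zU_1+...
\end{equation}
A nonzero $\gG$-valued Laurent series $R$ in $z^{1/m}$, $m\geq1$, with local coefficients is called a {\em resolvent} if
\begin{equation}\label{h2}
\nabla R=0\,,\qquad \chi(\ad_R)=0
\end{equation}
for some polynomial $\chi$ with constant coefficients and simple roots. Both constructions below rely on the following standard lemma \cite{DS,Wasow}.

\begin{lemma}\label{lem1}
Let $\gk=\gk_0\oplus\gk_1$ be a matrix Lie algebra, where $\gk_0$ is a subalgebra and $[\gk_0,\gk_1]\subset\gk_1$.
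Let ${\mathcal U}=y^{-r}(C+yC_1+...)$, $r\geq1$, be a $\gk$-valued series with $x$-dependent coefficients, such that $C\in\gk_0$ and $\ad_C$
is invertible on $\gk_1$. Then there is $T=e^{yT_1}e^{y^2T_2}\cdots$ with $T_j\in\gk_1$ such that
$T^{-1}{\mathcal U}T-kT^{-1}T_x$ takes values in $\gk_0$. Its leading term is $y^{-r}C$.
\end{lemma}
\begin{proof}
The factor $e^{y^jT_j}$ does not change the terms of degree below $j-r$, and it adds $[C,T_j]$ to the coefficient of $y^{j-r}$.
Choose $T_j$ to cancel the $\gk_1$-component of this coefficient. Only differentiation and inversion of $\ad_C$ on $\gk_1$ are used.
\end{proof}

\subsection{Non-nilpotent orbits}

Suppose the semisimple part $S_s$ of $S$ is nonzero. Then $\gG=\gl\oplus\gm$, where $\gl$ is the centralizer of $S_s$
and $\gm=[S_s,\gG]$. The operator $\ad_S$ preserves both summands and is invertible on $\gm$. Fix a point $S^\circ$ of the orbit, with the
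decomposition $\gl^\circ\oplus\gm^\circ$, and let $\gz\neq0$ be the center of $\gl^\circ$. It consists of semisimple elements.
For $A^\circ\in\gz$ and $S=\Ad_gS^\circ$ put
\begin{equation}\label{h3}
A=\Ad_gA^\circ\,.
\end{equation}
This depends only on $S$, because the centralizer of $S^\circ_s$ in $G$ is connected and so fixes $\gz$.
For example, $A=S_s$ is of this form.

\begin{predl}\label{pr1}
For each nonzero $A^\circ\in\gz$ there is a unique series $R^A=A+zR_1+z^2R_2+...$ satisfying (\ref{h2}), where $\chi$ is the minimal
polynomial of $\ad_A$. It exists without the constraints (\ref{p4}). Its coefficients are holomorphic in $q$ and the spins, and polynomial in $p$
and in the $x$-derivatives of the fields.
\end{predl}
\begin{proof}
Choose locally a holomorphic $g=g(S)$ with $S=\Ad_gS^\circ$. Apply Lemma \ref{lem1} to $g^{-1}Ug-kg^{-1}g_x$ with $y=z$, $C=S^\circ$
and $\gk_0=\gl^\circ$, $\gk_1=\gm^\circ$. The resulting connection commutes with the constant $A^\circ$. Hence
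\begin{equation}\label{h4}
R^A=\Ad_{gT}A^\circ
\end{equation}
satisfies (\ref{h2}), and its coefficients have the stated form.

Let $Y$ be the first nonzero coefficient in the difference of two solutions. The first equation (\ref{h2}) gives $[S,Y]=0$.
So $Y\in\gl$ and $[A,Y]=0$. The second equation then gives $\chi'(\ad_A)\,\ad_Y=0$. As $\chi'(\ad_A)$ is invertible, $Y=0$.
This proves uniqueness, and shows that (\ref{h4}) does not depend on the choice of $g$.
\end{proof}

\subsection{Nilpotent orbits}

If $S$ is nilpotent, its eigenvalues give no decomposition of $\gG$. We obtain one from the operator $\nabla$ itself.
The argument does not need the classification of orbits.

\begin{predl}\label{pr2}
For every nonzero orbit there exists a resolvent on shell.
\end{predl}
\begin{proof}
Let $d=\dim\gG$. We use the cyclic vector theorem: over a differential field of characteristic zero that contains a nonconstant element,
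every finite-dimensional differential module has a vector whose successive derivatives form a basis \cite[Chapter 2]{PS}.
Apply it to $\nabla$ on $\gG\otimes K((z))$. We get a basis $v,\nabla v,...,\nabla^{d-1}v$ and a relation
\begin{equation}\label{h5}
\nabla^dv=\sum_{j=1}^du_j\nabla^{d-j}v\,,\qquad u_j\in K((z))\,.
\end{equation}

{\em Step 1. Some $u_j$ has a pole.} Suppose not. Then the $K[[z]]$-module $\Lambda$ spanned by this basis is $\nabla$-invariant. For some $M$
we have $z^M\Lambda\subset\gG\otimes K[[z]]\subset z^{-M}\Lambda$. Hence for constant $Y\in\gG$ and all $r$ the pole order of $\nabla^rY$ is at most $2M$.

Give degree $1$ to $z^{-1}$, to $p$ and to each $x$-derivative of $p$, and degree $0$ to all other variables. Then $\p_x$ preserves the degree, and
$U=S/z+p$ up to terms of degree $\leq0$. So the component of degree $r$ in $\nabla^rY$ is $(-\ad_{S/z+p})^rY$.
Terms of different degrees cannot cancel. Therefore all powers of $\ad_{S/z+p}$ have poles of order at most $2M$.
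It follows that the eigenvalues of this operator, which are Puiseux series in $z$, have no poles. The sum of their squares is a nonzero multiple of
\[
\frac{\la S,S\ra}{z^2}+\frac{2\la S,p\ra}{z}+\la p,p\ra\,.
\]
Thus $\la S,p\ra=0$ identically, which contradicts (F2).

{\em Step 2. Splitting.} Let $s>0$ be the maximum over $j$ of the pole order of $u_j$ divided by $j$. Let $m$ be the denominator of $s$, and put
$y=z^{1/m}$. By (\ref{h5}), in the basis $z^{js}\nabla^jv$, $j=0,...,d-1$, we have
\begin{equation}\label{h6}
\nabla=k\p_x+z^{-s}\big(C+O(y)\big)\,.
\end{equation}
Here $C$ is the companion matrix built from the constant terms of $z^{js}u_j$. These are not all zero, so $C$ has a nonzero eigenvalue.
A $z$-independent change of basis over $K$ brings $C$ to block diagonal form, with one block $C_\lambda$ for each eigenvalue $\lambda\in K$.
This keeps the form (\ref{h6}). Lemma \ref{lem1}, with $\gk_0$ the block diagonal matrices, gives a $\nabla$-invariant decomposition
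\begin{equation}\label{h7}
\gG\otimes K((y))=\bigoplus_\lambda {\mathcal E}_\lambda\,,\qquad
\nabla|_{{\mathcal E}_\lambda}=k\p_x+z^{-s}\big(C_\lambda+O(y)\big)\,.
\end{equation}

{\em Step 3. The splitting is a grading of the Lie algebra.} Suppose the component
${\mathcal E}_\lambda\otimes {\mathcal E}_{\lambda'}\to {\mathcal E}_{\lambda''}$ of the Lie bracket is nonzero, and let $L$ be the lowest coefficient
in $y$ of its matrix. Since $\nabla$ is a derivation of the bracket and $s>0$, we get
\[
C_{\lambda''}L=L(C_\lambda\otimes1+1\otimes C_{\lambda'})\,.
\]
Hence $\lambda''=\lambda+\lambda'$. Choose a nonzero ${\mathbb Q}$-linear function $\ell$ with rational values on the ${\mathbb Q}$-span of the eigenvalues.
The operator equal to $\ell(\lambda)$ on ${\mathcal E}_\lambda$ is a nonzero derivation of the simple Lie algebra $\gG\otimes K((y))$.
So it equals $\ad_R$ for some $R\neq0$. It commutes with $\nabla$, whence $\nabla R=0$. It is diagonalizable with rational eigenvalues,
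which gives the second equation (\ref{h2}).
\end{proof}

\subsection{Hamiltonians and the main theorem}

Let $R$ be a resolvent whose lowest term has exponent $j_0$. In particular, $j_0=0$ for $R^A$. For $j\in j_0+\mZ_{\geq0}$ let $\mR_j$ be the
part of $z^{-j-1}R$ with integer exponents. Since $U$ contains only integer powers of $z$, the series $\mR_j$ solves (\ref{v1}).
Its pole has order exactly $j-j_0+1$. Define
\begin{equation}\label{h8}
\mH_j=\oint h_j\,dx\,,\qquad h_j=\frac1j\res_{z=0}\,z^{-j}\la R(z),\p_zU(z)\ra\,,\qquad j\neq0\,,
\end{equation}
where the residue is the coefficient of $z^{-1}$. At each marked point with a non-nilpotent orbit we take the resolvents $R^A$, with $A^\circ$ running over a basis
of $\gz$. At each of the other points we take one resolvent from Proposition \ref{pr2}. The flows (\ref{v3}) of all the resulting series $\mR_j$
form the {\em hierarchy}.

\begin{theor}\label{th2}
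For any simple $\gG$ and any nonzero orbits $\mO_1,...,\mO_n$ the hierarchy has the following properties.
\begin{itemize}
\item[1.] Each flow is local, preserves the orbits and the constraints, and satisfies (\ref{i4}) on shell with the $V$-matrix (\ref{v2}).
\item[2.] On the reduced phase space the flow of $\mR_j$ has the Hamiltonian (\ref{h8}) if $j\neq0$, and is locally Hamiltonian if $j=0$.
\item[3.] All the Hamiltonians are in involution on the reduced phase space.
\item[4.] No nontrivial linear combination of the flows with constant coefficients is a gauge flow.
\end{itemize}
At a point with a non-nilpotent orbit, statement 2 and equation (\ref{v5}) also hold on the unreduced phase space.
\end{theor}
\begin{proof}
Statement 1 is Theorem \ref{th1}.

2. Let $\delta$ be a variation of the fields or the derivative $\p_z$. Since $\ad_R$ is diagonalizable, $\delta R=Y+[\theta,R]$ with $[Y,R]=0$,
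where $Y$ and $\theta$ are obtained from $\delta R$ by applying polynomials in $\ad_R$. Applying $\delta$ to $\chi(\ad_R)=0$ gives
$\chi'(\ad_R)\,\ad_Y=0$, so $Y=0$. Applying $\delta$ to $\nabla R=0$ then gives $[R,\delta U]=[R,\nabla\theta]$. For two such derivations it follows that
\[
\la\delta_1R,\delta_2U\ra=\la\theta_1,[R,\delta_2U]\ra=\la\theta_1,[R,\nabla\theta_2]\ra=-\la R,[\theta_1,\nabla\theta_2]\ra\,.
\]
Antisymmetrize and use $\nabla R=0$. If $\delta_1$ and $\delta_2$ commute, the result is
\begin{equation}\label{h9}
\delta_1\la R,\delta_2U\ra-\delta_2\la R,\delta_1U\ra=-k\p_x\la R,[\theta_1,\theta_2]\ra\,.
\end{equation}
For two variations of the fields, (\ref{h9}) says that the 1-form (\ref{v6}) with $\mR=\mR_j$ is closed. This covers $j=0$.
For $\delta_2=\p_z$ it gives, modulo total $x$-derivatives,
\[
\delta h_j=\frac1j\res_{z=0}\,z^{-j}\p_z\la R,\delta U\ra=\res_{z=0}\,z^{-j-1}\la R,\delta U\ra=\res_{z=0}\la\mR_j,\delta U\ra\,.
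\]
This is (\ref{v6}). For $R=R^A$ the constraints were not used.

3. Take a flow of the hierarchy or a gauge flow, so that $\dot U=\nabla V$ on shell. For any $\mR_j$ at any marked point,
\[
\res\,\la\mR_j,\dot U\ra=\res\,\la\mR_j,\nabla V\ra=k\p_x\res\,\la\mR_j,V\ra\,.
\]
By (\ref{v6}), $\mH_j$ is gauge invariant and is conserved by all flows of the hierarchy.

4. The $V$-matrix of a nontrivial combination has a pole. Indeed, its principal parts are those of the corresponding combinations of the $\mR_j$,
and the leading coefficients of the chosen resolvents at each point are linearly independent.
Suppose the flow is a gauge flow (\ref{p5}) with local $\ve$. Fix $z$ away from the poles and put $Z=V(z)-\ve$. Then $Z$ is local and
\begin{equation}\label{h10}
k\p_xZ=[U(z),Z]\,.
\end{equation}
The matrix $U(z)$ contains no derivatives, so $Z=Z(q)$ by (F1). The left side of (\ref{h10}) is then independent of $p$. Hence $[p,Z]=0$ for all $p$,
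that is, $Z\in\gh$. The root components of (\ref{h10}) now give $\al(Z)U_\al(z)=0$. By (F2), $U_\al(z)\neq0$, so $Z=0$.
Thus $V(z)=\ve$ has no poles, a contradiction.
\end{proof}

\section{Equations of motion and uniqueness}

\subsection{Second order flows}

In this subsection there is one marked point $z_1=0$, and its orbit is not nilpotent. By (\ref{a4}),
$\Phi(z)=1/z+\Phi_0+z\Phi_1+...$ with
\begin{equation}\label{e1}
\Phi_0Y=\sum_\al E_1(\al(q))Y_\al\,,\qquad \Phi_1Y=\beta Y_\gh+\sum_\al\rho(\al(q))Y_\al\,.
\end{equation}
So $U_0=p+\Phi_0S$ and $U_1=\Phi_1S$. For $A$ as in (\ref{h3}) put
\begin{equation}\label{e2}
B=(U_0)_\gm+k\,\ad_S^{-1}(S_x)_\gm\,,\qquad B^A=[A,\ad_S^{-1}B]\,,
\end{equation}
where the subscript denotes the projection to $\gm$ along $\gl$, and $\ad_S$ is inverted on $\gm$.

\begin{theor}\label{th3}
The Hamiltonian with density
\begin{equation}\label{e3}
h^A=\frac12\la B,B^A\ra+\la A,\Phi_1S\ra
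\end{equation}
generates the equations of motion
\begin{equation}\label{e4}
\begin{array}{l}
\displaystyle{\dot q=B^A_\gh\,,}\\[2mm]
\displaystyle{\dot p=\sum_\al\Big(E_2(\al(q))[S_\al,B^A_{-\al}]-\rho'(\al(q))[S_\al,A_{-\al}]\Big)\,,}\\[4mm]
\displaystyle{\dot S=k\p_xB^A-[U_0,B^A]-[U_1,A]-[S,\Phi_0B^A-\Phi_1A]\,.}
\end{array}
\end{equation}
They preserve the orbit and satisfy (\ref{v5}) with
\begin{equation}\label{e5}
V(z)=\Phi(z)B^A-\p_z\Phi(z)A\,,\qquad W(z)=\Psi(z)B^A-\p_z\Psi(z)A\,.
\end{equation}
\end{theor}
\begin{proof}
We compute the flow of $\mR_1=z^{-2}R^A$. In (\ref{h4}) put $\theta_j=\Ad_gT_j\in\gm$. The first step of Lemma \ref{lem1} reads
$[\theta_1,S]=(U_0-kg_xg^{-1})_\gm$. Since $S_x=[g_xg^{-1},S]$, the right side equals $B$. Therefore
\[
R_1=[\theta_1,A]=B^A\,,\qquad R_2=\frac12[\theta_1,B^A]+[\theta_2,A]\,,\qquad \la R_2,S\ra=-\frac12\la B^A,B\ra\,,
\]
where we used $[A,S]=0$. Formula (\ref{h8}) gives $h_1=\la A,U_1\ra-\la R_2,S\ra$, which is (\ref{e3}).
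The principal part of $\mR_1$ is $A/z^2+B^A/z$. This gives (\ref{e5}), and by (\ref{v3}) and (\ref{a4}) it gives the first two equations (\ref{e4}).
The third equation is the residue of (\ref{v5}) at $z=0$, because $V=A/z^2+B^A/z+\Phi_0B^A-\Phi_1A+O(z)$.
\end{proof}

\paragraph{Relation to the finite-dimensional model.} Let the orbit be semisimple and take $A=S$. Then $B^A=B$, and for ${\rm sl}_N$ we obtain
(\ref{i6}) up to an additive constant. With $J=\ad_S^{-1}S_x$, the density (\ref{e3}) becomes
\begin{equation}\label{e6}
h^S=H^{\rm spin}-\frac12\la(U_0)_\gl,(U_0)_\gl\ra+k\la U_0,J\ra+\frac{k^2}2\la J,J\ra+\beta\la S_\gh,S_\gh\ra\,,
\end{equation}
where $H^{\rm spin}=\frac12\la p,p\ra-\frac12\sum_\al\la S_\al,S_{-\al}\ra\wp(\al(q))$.

On $x$-independent fields the constraint is $S_\gh=0$, and only the first two terms of (\ref{e6}) contribute to the flow.
The flow is then of Lax form. It conserves $\la U(z),U(z)\ra$, hence $H^{\rm spin}$, so the two terms commute.
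On these fields $[U,R^A]=0$, so $\delta\la R^A,U\ra=\la R^A,\delta U\ra$, and the flow with $j=0$ has the Hamiltonian $\la A,U_0\ra$.

For a regular semisimple orbit $\gz=\gl^\circ$. Choosing an orthonormal basis of $\gz$, we get $H^{\rm spin}=h^S+\frac12\sum_iI_i^2$ with
commuting integrals $I_i=\la A_i,U_0\ra$. Thus every trajectory of the spin Calogero-Moser model on such an orbit is an $x$-independent solution of
a field flow. This flow is (\ref{e4}) plus a combination of the $j=0$ flows, whose constant coefficients are the values of $I_i$ on the trajectory.

\subsection{Uniqueness}

We return to any number of marked points. By a {\em local Zakharov-Shabat flow} we mean a flow with local right sides that is tangent to the orbits and to
the constraints, and satisfies $\dot U=\nabla V$ on shell. Here $V(z)$ is meromorphic, has poles only at $z_b+\Gamma$ with local Laurent coefficients, is
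$1$-periodic and obeys (\ref{v4}).

\begin{theor}\label{th4}
If all the orbits are semisimple, every local Zakharov-Shabat flow is the sum of a gauge flow and a linear combination of flows of the hierarchy with
constant coefficients. The poles of the $V$-matrices in this combination have orders not exceeding those of $V$.
\end{theor}
\begin{proof}
Let $V=Yz^{-r}+Y'z^{-r+1}+...$, $r\geq1$, at a marked point, which we move to $z=0$. The two lowest orders of $\dot U=\nabla V$ give
\[
[S,Y]=0\,,\qquad k\p_xY-[U_0,Y]=[S,Y']+\delta_{r1}\dot S\,.
\]
So $Y\in\gl$. The right side of the second equation lies in $\gm=[S,\gG]$, since the flow is tangent to the orbit.
Write $Y=\Ad_g\hat Y$ with $g=g(S)$ as in Proposition \ref{pr1} and $\hat Y\in\gl^\circ$. Projecting the second equation to $\gl^\circ$ we get
\begin{equation}\label{e7}
k\p_x\hat Y=\big[(\Ad_g^{-1}U_0-kg^{-1}g_x)_{\gl^\circ},\hat Y\big]\,.
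\end{equation}
The first argument of this commutator contains at most first derivatives. By (F1), $\hat Y$ contains no derivatives at all.
The terms of (\ref{e7}) linear in $S_x$ then give
\[
d\hat Y+[\omega,\hat Y]=0\,,\qquad \omega=(g^{-1}dg)_{\gl^\circ}\,,
\]
where $d$ is the differential along the orbit. Hence $\hat Y$ commutes with the curvature of $\omega$. By the Maurer-Cartan equation the values of the
curvature are $-[\xi,\eta]_{\gl^\circ}$ with $\xi,\eta\in\gm^\circ$. They span $\gl^\circ$, because $\gm^\circ+[\gm^\circ,\gm^\circ]$ is a nonzero ideal
of $\gG$. Thus $\hat Y\in\gz$. Now (\ref{e7}) gives $\p_x\hat Y=0$, and $\hat Y$ is constant by (F3).

So $Y$ is of the form (\ref{h3}). Subtracting the flow of $z^{-r}R^Y$, which is linear in $\hat Y$ by (\ref{h4}), lowers the order of this pole and does not affect
the principal parts at the other points. After finitely many steps $V$ is entire. Then (\ref{v4}) forces $V_\al=0$, $\dot q=0$ and $\p_zV_\gh=0$.
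What remains is a gauge flow.
\end{proof}

Some condition on the orbits is necessary here. If $n=1$ and $S$ is nilpotent, then $S\in[\gG,S]$, and $V=\gamma U$ with any local function $\gamma$ gives
a local Zakharov-Shabat flow. These flows are reparametrizations of $x$. Applying (\ref{h10}) to $Z=V-\gamma U-\ve$ shows that a combination of flows of the hierarchy is never
of this kind, up to gauge, if its $V$-matrix has a multiple pole.

\section{The case $\mS^2=c_0\mS$ and reduction to the spinless model}

Consider the model (\ref{i2})-(\ref{i3}) with $\mS=c_0\Pi$, where $c_0\neq0$ and $\Pi$ is a projector of rank $r$, $1\leq r\leq N-1$.
Then $c=c_0r/N$, and $(U_0)_{ij}=\delta_{ij}p_i+(1-\delta_{ij})\mS_{ij}E_1(q_{ij})$. Here $\dim\gz=1$, and the flow with $j=0$ is the translation in $x$, up to
a factor and a gauge flow. By Theorem \ref{th4} there is essentially one second order flow. To compare with \cite{Z} we normalize it by $A=-c_0\mS$.
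The scalar part of $A$ only adds an $x$-independent scalar to $V$.

Since $\ad_\mS^2=c_0^2$ on $\gm$, formulae (\ref{e2}) and (\ref{e3}) give
\begin{equation}\label{s1}
B^A=-\frac k{c_0}[\mS,\mS_x]-\mS U_0-U_0\mS+\frac2{c_0}\mS U_0\mS\,,
\end{equation}
\begin{equation}\label{s2}
h^A=-\tr(\mS U_0^2)+\frac1{c_0}\tr(\mS U_0\mS U_0)-c_0\tr(\mS U_1)-\frac k{c_0}\tr\big(U_0[\mS,\mS_x]\big)+\frac{k^2}{2c_0}\tr(\mS_x^2)\,.
\end{equation}
By (\ref{a6}), up to a diagonal matrix independent of $z$, the matrix (\ref{e5}) is
\begin{equation}\label{s3}
V_{ij}(z)=\delta_{ij}\Big(\breve H_{ii}E_1(z)-c_0\mS_{ii}\wp(z)\Big)+(1-\delta_{ij})\Big(\breve H_{ij}\phi(z,q_{ij})-c_0\mS_{ij}F(z,q_{ij})\Big)\,,
\end{equation}
where $\breve H=B^A+c_0(U_0-P)$ and $P={\rm diag}(p_1,...,p_N)$. Equivalently,
\begin{equation}\label{s4}
\breve H=-\frac k{c_0}[\mS,\mS_x]-\tilde O+\frac2{c_0}\mS U_0\mS\,,\qquad \tilde O=\mS U_0+U_0\mS-c_0(U_0-P)\,.
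\end{equation}
Using (\ref{i5}) we find $\tilde O_{ii}=2p_i\mS_{ii}$ and, for $i\neq j$,
\[
\tilde O_{ij}=(p_i+p_j)\mS_{ij}+\sum_{m\neq i,j}\mS_{im}\mS_{mj}\big(E_1(q_{im})+E_1(q_{mj})+E_1(q_{ji})\big)\,.
\]
This is the matrix $\tilde O$ of \cite{Z}. The $V$-matrix of \cite[Theorem 2]{Z} is also of the form (\ref{s3}), up to a diagonal matrix independent of $z$, but with
\begin{equation}\label{s5}
\breve H=-\frac k{c_0}[\mS,\mS_x]-\tilde O-2\kappa\mS\,,\qquad \kappa=-\frac1{\tr\,\mS}\sum_i\mS_{ii}p_i\,.
\end{equation}
Thus the two constructions differ by the replacement of $\kappa\mS$ with $-\mS U_0\mS/c_0$.

\begin{predl}\label{pr3}
\begin{itemize}
\item[1.] For $r=1$ the flows defined by (\ref{s4}) and (\ref{s5}) coincide on the reduced phase space.
\item[2.] For $r\geq2$ the flow defined by (\ref{s5}) does not preserve the condition (\ref{i5}), for any choice of the scalar function $\kappa$.
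\item[3.] For $2\leq r\leq N-2$ no local Zakharov-Shabat flow whose $V$-matrix has at most a double pole reduces on $x$-independent fields to a nonzero
multiple of the flow of (\ref{i1}), even up to gauge flows and the motion of the center of mass.
\end{itemize}
\end{predl}
\begin{proof}
1. For rank one $\mS U_0\mS=\tr(\mS U_0)\,\mS$. Since $E_1$ is odd, $\tr(\mS U_0)=\sum_i\mS_{ii}p_i=-c_0\kappa$. So (\ref{s4}) equals (\ref{s5}).
The velocities $\dot q_i=\breve H_{ii}$ agree, and the $V$-matrices differ by a diagonal matrix independent of $z$, which gives a gauge flow.

2. Take $q$ and $\mS$ independent of $x$, with the projector
\begin{equation}\label{s6}
\Pi_{jl}=\frac1N\sum_{s=1}^r\exp\Big(\frac{2\pi\imath s(j-l)}N\Big)\,.
\end{equation}
Then $\mS_{ii}=c$, so (\ref{i3}) holds for any $p(x)$. On these data the equations for $\mS$ in \cite[Theorem 2]{Z} become
\[
\dot\mS=-k\big(P_x\mS+\mS P_x+2\kappa_x\mS\big)+[\mS,M]\,,\qquad M_{ij}=2c(1-\delta_{ij})\mS_{ij}\wp(q_{ij})\,.
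\]
Hence
\begin{equation}\label{s7}
\Pi\,\p_t(\mS^2-c_0\mS)\,\Pi=c_0\Pi\dot\mS\Pi=-2kc_0^2\big(\Pi P_x\Pi+\kappa_x\Pi\big)\,.
\end{equation}
Let $P={\rm diag}(p_1(x),0,...,0)$ with $p_{1,x}\neq0$. Then $\Pi P_x\Pi$ has rank one, while $\Pi$ has rank $r\geq2$. So (\ref{s7}) is not zero.

3. By Theorem \ref{th4} the traceless part of $\dot q$ is a constant combination of $B_\gh$ and $S_\gh$. On $x$-independent fields $S_\gh=0$ and
$B=\Pi U_0+U_0\Pi-2\Pi U_0\Pi$. The part of $B_{ii}$ linear in the momenta is
\[
2\sum_{j\neq i}\Pi_{ij}\Pi_{ji}(p_i-p_j)\,.
\]
For the flow of (\ref{i1}) the traceless part of $\dot q$ has components $\frac1N\sum_j(p_i-p_j)$. So the products $\Pi_{ij}\Pi_{ji}$, $i\neq j$, would all
have to be equal. But for (\ref{s6})
\[
\frac{\Pi_{13}\Pi_{31}}{\Pi_{12}\Pi_{21}}=\frac{\cos^2(\pi r/N)}{\cos^2(\pi/N)}\,,
\]
which differs from $1$ when $2\leq r\leq N-2$.
\end{proof}

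It is shown in \cite[Section 6]{Z} that for $r=1$ the pair with (\ref{s5}) reduces to the Lax pair of the spinless field model \cite{AKV}.
By the first statement, (\ref{s2}) is a Hamiltonian density for this model. For $r\geq2$ the flow (\ref{s4}) preserves (\ref{i5}) and is generated by (\ref{s2}).
By Theorem \ref{th4} it is the only local Zakharov-Shabat flow with the double pole $-c_0\mS/z^2$, up to gauge flows and translations in $x$.

\section{Appendix: elliptic functions}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $\vth(z)$ be the odd Jacobi theta function for the lattice $\mZ+\tau\mZ$, ${\rm Im}\,\tau>0$. The Kronecker and Eisenstein functions \cite{Weil} are
\begin{equation}\label{a1}
\phi(z,u)=\frac{\vth'(0)\vth(z+u)}{\vth(z)\vth(u)}\,,\quad E_1(z)=\frac{\vth'(z)}{\vth(z)}\,,\quad
E_2(z)=-E_1'(z)=\wp(z)-\beta\,,\quad\beta=\frac{\vth'''(0)}{3\vth'(0)}\,.
\end{equation}
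The function $E_1$ is odd, $\phi(-z,-u)=-\phi(z,u)$, and
\begin{equation}\label{a2}
f(z,u)\equiv\p_u\phi(z,u)=\phi(z,u)\big(E_1(z+u)-E_1(u)\big)\,.
\end{equation}
These functions are $1$-periodic in $z$, and
\begin{equation}\label{a3}
\begin{array}{c}
E_1(z+\tau)=E_1(z)-2\pi\imath\,,\qquad \phi(z+\tau,u)=e^{-2\pi\imath u}\phi(z,u)\,,\\[2mm]
f(z+\tau,u)=e^{-2\pi\imath u}\big(f(z,u)-2\pi\imath\,\phi(z,u)\big)\,.
\end{array}
\end{equation}
With $\rho(u)=\frac12\big(E_1^2(u)-\wp(u)\big)$, the expansions at $z=0$ are
\begin{equation}\label{a4}
\begin{array}{c}
\displaystyle{E_1(z)=\frac1z+\beta z+O(z^3)\,,\qquad \phi(z,u)=\frac1z+E_1(u)+z\rho(u)+O(z^2)\,,}\\[3mm]
f(z,u)=-E_2(u)+z\rho'(u)+O(z^2)\,.
\end{array}
\end{equation}
The standard identity
\[
\phi(z_1,u)\phi(z_2,u)=\phi(z_1+z_2,u)\big(E_1(z_1)+E_1(z_2)+E_1(u)-E_1(z_1+z_2+u)\big)
\]
with $z_1=z$ and $z_2=w-z$ takes the form
\begin{equation}\label{a5}
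\phi(z,u)\phi(z-w,-u)=f(w,u)-\phi(w,u)\big(E_1(z)-E_1(z-w)\big)\,.
\end{equation}
Finally, for $F(z,u)=E_1(z)\phi(z,u)-f(z,u)$ we have
\begin{equation}\label{a6}
\p_z\phi(z,u)=E_1(u)\phi(z,u)-F(z,u)\,.
\end{equation}

\end{document}
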